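\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\def\Pp{\mathcal{P}}
\def\Qp{\mathcal{Q}}
\def\Rp{\mathcal{R}}
\def\Lp{\mathcal{L}}
\def\Cp{\mathcal{C}}
\def\Sp{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Universality of holes and gap vectors]{Very ample polytopes -- universality of holes and gap vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite configuration of lattice points, placed in degrees at least two, is the set of holes of a very ample polytope with normal facets. In particular, every finite sequence $(0,\gamma_2,\dots,\gamma_m)$ of non-negative integers is the gap vector of such a polytope. Already in dimension three a gap vector can have arbitrarily many peaks, so the unimodality conjecture of Beck, Delgado, Gubeladze and Micha\l ek fails in the smallest possible dimension. All our examples are segmental fibrations. Laso\'n and Micha\l ek showed that segmental fibrations of unimodular polytopes are very ample. We extend their theorem to a criterion valid over any base, and we determine the bases over which every fibration is very ample.
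\end{abstract}

\maketitle

\section{Introduction}

This article is about the ways in which a very ample lattice polytope can fail to be normal. It is convenient to place a lattice polytope $\Pp$ in the hyperplane $\deg=1$ of a lattice $\Lambda$ with a grading $\deg:\Lambda\to\Z$, so that the real cone $\cone(\Pp)$ spans $\Lambda_\R$. For a $d$-dimensional polytope in $\R^d$ this means passing to $\{1\}\times\Pp$. We write $\Cp_\Pp:=\cone(\Pp)\cap\Lambda$, and $\Sp_\Pp$ for the monoid generated by $\Pp\cap\Lambda$. Elements of $\Cp_\Pp\setminus\Sp_\Pp$ are the \emph{holes} of $\Pp$. The \emph{gap vector} $\gamma(\Pp)$ has as its $k$-th entry the number of holes of degree $k$. Thus it is the difference between the Ehrhart polynomial and the Hilbert function, and $\gamma(\Pp)_1=0$.

The polytope is \emph{normal} if it has no holes, and \emph{very ample} if it has finitely many. The second condition holds exactly when, for each vertex $v$, all lattice points of $\cone(\Pp-v)$ are sums of lattice points of $\Pp-v$, see \cite{BeDeGuMi,BrGu09}. Polytopes with a unimodular triangulation, for instance all lattice polygons, are normal. The holes of a face $F$ are the holes of $\Pp$ lying in $\cone(F)$. Hence very ampleness passes to faces, and $\Pp$ has normal facets if and only if all its holes are interior points of $\cone(\Pp)$.

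Non-normal very ample polytopes were first found by Bruns and Gubeladze \cite{BrGu02}. Higashitani \cite{Hi} obtained any prescribed number of holes, and Katth\"an \cite{Ka} obtained holes far from the boundary. In both cases all holes have degree two. Beck, Delgado, Gubeladze and Micha\l ek \cite{BeDeGuMi} introduced gap vectors and lattice segmental fibrations, and conjectured that normality of facets forces the gap vector to be unimodal.

The work closest to ours is that of Laso\'n and Micha\l ek \cite{LaMi}. Call a polytope \emph{unimodular} if each full-dimensional lattice simplex contained in it has normalized volume one. By \cite[Theorem 3]{LaMi}, a lattice segmental fibration over a unimodular polytope is very ample. From this they derived polytopes with a single hole in a given degree, polytopes with holes in exactly two given degrees (but with non-normal facets), and a four-dimensional counterexample to the above conjecture. Their examples were recently used to produce a very ample polytope with a non-unimodal $h^*$-vector \cite{HoKuNi}.

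We replace these particular families by a complete description. In Section \ref{Section2} we prove that a fibration over an arbitrary base is very ample as soon as the projections of its upper and lower facets are, and we give a converse (Theorem \ref{TheoremCriterion}, Corollary \ref{CorollaryBases}). Then we show how to turn a suitable monoid, generated in arbitrary degrees, into a fibration with the same holes (Theorem \ref{TheoremSplitting}). Section \ref{Section3} contains our main result, Theorem \ref{TheoremMain}: \emph{every finite configuration of lattice points in degrees at least two is the set of holes of a very ample polytope with normal facets}. In the same section we realize all gap vectors in a dimension of optimal order (Theorem \ref{TheoremLadder}), and we show that in dimension three they approximate any shape along a subsequence (Theorem \ref{TheoremShape}). In Section \ref{Section4} we use these results to settle the following questions, which are suggested by \cite{BeDeGuMi} and \cite{LaMi}.

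\begin{question}\label{QuestionMain}
$ $
\begin{enumerate}
\item For which polytopes $\Qp$ are all lattice segmental fibrations over $\Qp$ very ample?
\item Which sequences are gap vectors of very ample polytopes? Does normality of facets impose any condition on them?
\item Which of these sequences come from fibrations over unimodular polytopes?
\item Is the gap vector of a very ample polytope of dimension three unimodal? \newline
This is the lowest-dimensional case of \cite[Conjecture 3.6]{BeDeGuMi}, which is quoted in \cite{LaMi} as Conjecture 3.5(b). It is not covered by the counterexample given there.
\end{enumerate}
\end{question}

\section{Constructions}\label{Section2}

\subsection{Segmental fibrations of arbitrary polytopes}

We use the notion from \cite{BeDeGuMi} in the form given to it in \cite{LaMi}. Fix a primitive lattice vector $e$ of degree zero. We think of it as vertical, and denote by $f$ the projection along $e$.

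\begin{definition}
A lattice polytope $\Pp$ is a \emph{lattice segmental fibration} over $\Qp:=f(\Pp)$ if its fiber over each lattice point of $\Qp$ is a segment whose ends are two different lattice points.
\end{definition}

In this subsection we work in affine coordinates, in which $\Qp\subset\R^d$ has dimension $d$, the vector $e$ is the last unit vector, and
$$\Pp=\{(x,t):x\in\Qp,\ h_l(x)\leq t\leq h_u(x)\}.$$
A \emph{cell} of $\Pp$ is a maximal domain of linearity of $h_l$ or of $h_u$. Cells are the projections of the lower and upper facets, so they are $d$-dimensional lattice polytopes. For a positive integer $n$ let $\Pp^{(n)}:=\{(x,nt):(x,t)\in\Pp\}$. It is a lattice segmental fibration with the same cells.

\begin{theorem}\label{TheoremCriterion}
For a lattice segmental fibration $\Pp$ the following are equivalent:
\begin{enumerate}
\item all cells of $\Pp$ are very ample in $\Z^d$,
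\item $\Pp$ is very ample, and the affine pieces of $h_l$ and $h_u$ have integer coefficients,
\item $\Pp^{(n)}$ is very ample for every $n\geq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. We adapt the argument of \cite[Theorem 3]{LaMi}. The lattice points of a very ample cell affinely generate $\Z^d$, and $h_l,h_u$ take integer values at them. Hence all affine pieces have integer coefficients.

Let $v$ be a vertex of $\Pp$. After a reflection and a translation, $v=0$ and $v$ lies on the graph of $h_l$. Then $e\in\Pp$. Take a lattice point $(x,t)\in\cone(\Pp)$. Some cell $R$ of $h_l$ contains $\varepsilon x$ for all small $\varepsilon\geq0$. Let $g$ be the linear function equal to $h_l$ on $R$. Since $\varepsilon(x,t)\in\Pp$ for small $\varepsilon>0$, the integer $t-g(x)$ is non-negative. The origin is a vertex of $R$, because $v$ is a vertex of the facet over $R$. Therefore $x=\sum_i x_i$ with $x_i\in R\cap\Z^d$, and
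$$(x,t)=\sum_i(x_i,g(x_i))+(t-g(x))e$$
is a sum of lattice points of $\Pp$.

$(2)\Rightarrow(1)$. By integrality of the coefficients, each cell is isomorphic as a lattice polytope to a facet of $\Pp$.

Finally, $(1)\Rightarrow(3)$ is the first implication applied to $\Pp^{(n)}$. For $(3)\Rightarrow(1)$ apply the second one to $\Pp^{(n)}$, where $n$ is a common denominator of all the coefficients.
\end{proof}

A lattice simplex is \emph{empty} if its only lattice points are its vertices.

\begin{corollary}\label{CorollaryBases}
All lattice segmental fibrations over $\Qp$ are very ample if and only if every full-dimensional empty simplex contained in $\Qp$ has normalized volume one. In particular, this holds for every lattice polygon.
\end{corollary}

\begin{proof}
Every cell can be triangulated into empty simplices. If these have volume one, then the cell is normal and Theorem \ref{TheoremCriterion} applies.

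Conversely, let $R\subset\Qp$ be a full-dimensional empty simplex. Lift its vertices to height $0$ and the other lattice points of $\Qp$ to height $1$. The lower boundary of the convex hull is the graph of a function $g:\Qp\to[0,1]$ with zero set $R$. Choose $n\geq1$ such that $ng$ is integral at the lattice points of $\Qp$. Then $\{(x,t):x\in\Qp,\ ng(x)\leq t\leq n+1\}$ is a lattice segmental fibration with a facet $R\times\{0\}$. If it is very ample, then so is $R$. The edge vectors at a vertex of $R$ then generate $\Z^d$.
\end{proof}

\subsection{Unimodular bases and their limits}

Let $\Pp$ be a lattice segmental fibration over a unimodular polytope $\Qp$. We return to graded lattices and write $\Lambda=\Lambda_0\times\Z$ and $A:=\Qp\cap\Lambda_0$. Every linearly independent subset of $A$ is part of a basis of $\Lambda_0$. So, by Carath\'eodory's theorem, a lattice point in the cone over a subset $A'\subset A$ is a non-negative integer combination of $A'$. For the same reason, for $b\in\Cp_\Qp$ the polytope
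$$F_b:=\Big\{\lambda\in\R_{\geq0}^A:\sum_{a\in A}\lambda_aa=b\Big\}$$
has integral vertices. Put $l(\lambda):=\sum_a\lambda_ah_l(a)$ and $u(\lambda):=\sum_a\lambda_ah_u(a)$. The next lemma is implicit in the computations of \cite{LaMi}.

\begin{lemma}\label{LemmaIntervals}
The fiber of $\cone(\Pp)$ over $b\in\Cp_\Qp$ is $[\min_{F_b}l,\max_{F_b}u]$, and both extrema are attained at integral points. A lattice point $(b,t)$ lies in $\Sp_\Pp$ if and only if $l(\lambda)\leq t\leq u(\lambda)$ for an integral $\lambda\in F_b$.
\end{lemma}

\begin{proof}
The polytope $\Pp$ is the convex hull of its fibers over $A$. So the fiber over $b$ is the union of the intervals $[l(\lambda),u(\lambda)]$ for $\lambda\in F_b$, and it is convex. The second statement holds because a sum of sets of consecutive integers is a set of consecutive integers.
\end{proof}

The following obstruction explains why we need other bases.

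\begin{proposition}\label{PropositionObstruction}
If a lattice segmental fibration $\Pp$ over a unimodular polytope has normal facets, then the degrees $k$ with $\gamma(\Pp)_k>0$ are consecutive.
\end{proposition}

\begin{proof}
Call a hole $h$ \emph{minimal} if $h-p\notin\Cp_\Pp$ for all lattice points $p\in\Pp$. If $h-p\in\Cp_\Pp$, then $h-p$ is a hole of degree $\deg h-1$. It is thus enough to show that all minimal holes have the same degree.

Let $(b,t)$ be a minimal hole. It is interior to $\cone(\Pp)$, so $b$ is interior to $\cone(\Qp)$ and $F_b$ contains a point with all coordinates positive. By Lemma \ref{LemmaIntervals} each integral $\lambda\in F_b$ is either \emph{low}, $u(\lambda)<t$, or \emph{high}, $l(\lambda)>t$, and both kinds occur. Suppose that $a\in A$ is in the support of a low $\lambda$ and of a high $\lambda'$. The fiber over $b-a$ is then an interval $[\alpha,\beta]$ with integer ends, where $\alpha\leq l(\lambda)-h_l(a)$ and $\beta\geq u(\lambda')-h_u(a)$. So $t$ is a sum of an integer from $[\alpha,\beta]$ and an integer from $[h_l(a),h_u(a)]$, contrary to minimality.

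Every $a\in A$ is in the support of a vertex of $F_b$. We obtain a partition $A=A_1\sqcup A_2$, with low points supported in $A_1$ and high points in $A_2$. The linear map $\pi(\lambda):=\sum_{a\in A_1}\lambda_aa$ takes on the vertices of $F_b$ exactly the values $b$ and $0$. As $F_b$ has a positive point, differences of its vertices span the space $N$ of all linear relations among $A$. Hence $\pi(N)=\R b$.

Now let $b'$ be any interior lattice point of $\cone(\Qp)$. Differences of vertices of $F_{b'}$ span $N$ too. So $F_{b'}$ has vertices $\lambda,\lambda'$ with $\pi(\lambda)-\pi(\lambda')=\mu b$ and $\mu>0$. Note that $\mu b$ is a lattice point. If $\mu<1$, we may write $\mu b$ and $(1-\mu)b$ as non-negative integer combinations of $A_1$ and $A_2$ respectively. This gives an integral point of $F_b$ whose support meets both $A_1$ and $A_2$, which is impossible. Thus $\mu\geq1$ and
$$\deg b'\geq\deg\pi(\lambda)\geq\mu\deg b\geq\deg b.$$
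Therefore $\deg b$ is the least degree of an interior lattice point of $\cone(\Qp)$, and does not depend on the minimal hole.
\end{proof}

\subsection{Splitting of columns}

Let $\Lambda$ be a graded lattice and $e\in\Lambda$ a primitive vector of degree zero. A \emph{column} of degree $d\geq1$ and length $L\geq1$ is a set $\{c,c+e,\dots,c+Le\}\subset\Lambda$ with $\deg c=d$.

Consider a finite family of columns $J_s$, with repetitions allowed. Let $c_s$, $d_s$ and $L_s$ be the lowest point, the degree and the length of $J_s$. Denote by $M$ the monoid and by $K$ the real cone generated by all the columns. We assume that $K$ spans $\Lambda_\R$, and we put $D:=(K\cap\Lambda)\setminus M$.

\begin{definition}\label{DefinitionAdmissible}
For a positive integer $\ell$, the family is \emph{$\ell$-admissible} if:
\begin{enumerate}
\item[(A1)] for each $x\in\Lambda$ the set $(x+\R e)\cap K$ is empty, or it is a segment (possibly a point) with both ends in $M$,
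\item[(A2)] $D$ contains no point of degree one, and no $\ell+1$ consecutive points $x,x+e,\dots,x+\ell e$,
\item[(A3)] $L_s\geq\ell d_s$ whenever $d_s\geq2$.
\end{enumerate}
\end{definition}

We are going to write each column as a sum of columns of degree one. Let $\Lambda'$ be the direct sum of $\Lambda$ and of the free abelian group on symbols $z_{s,i}$ of degree one, where $1\leq i<d_s$. Define $z_{s,d_s}\in\Lambda'$, also of degree one, by
\begin{equation}\label{EquationGluing}
z_{s,1}+\dots+z_{s,d_s}=c_s.
\end{equation}
Choose integers $L_{s,i}$ with $L_s=L_{s,1}+\dots+L_{s,d_s}$, such that $L_{s,i}\geq\ell$ if $d_s\geq2$. This is possible by (A3). A \emph{splitting} of the family is the polytope
$$\Pp:=\conv\bigcup_{s,i}\,[z_{s,i},\,z_{s,i}+L_{s,i}e]\subset\Lambda'_\R.$$

Relations of the form \eqref{EquationGluing} are familiar from the theory of toric complete intersections \cite{FiMoSh,Na}. Used alone, they would turn each point of $D$ into an infinite family of holes. The vertical segments prevent this, much as long fibers remove holes in the proof of \cite[Theorem 16]{LaMi}.

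\begin{theorem}\label{TheoremSplitting}
A splitting $\Pp$ of an $\ell$-admissible family is a lattice segmental fibration of dimension $\rank\Lambda-1+\sum_s(d_s-1)$. Moreover:
\begin{enumerate}
\item $\cone(\Pp)\cap\Lambda_\R=K$,
\item the set of holes of $\Pp$ is exactly $D$,
\item the interior of $K$ is contained in the interior of $\cone(\Pp)$.
\end{enumerate}
In particular, if $D$ is finite and lies in the interior of $K$, then $\Pp$ is very ample and has normal facets.
\end{theorem}

\begin{proof}
By \eqref{EquationGluing}, each $y\in\Lambda'_\R$ has a unique expression
$$y=x+\sum_{s,i}\nu_{s,i}z_{s,i},\qquad x\in\Lambda_\R,\qquad\min_i\nu_{s,i}=0\text{ for every }s.$$
Indeed, the differences $\nu_{s,i}-\nu_{s,d_s}$ are the new coordinates of $y$. We have $y\in\Lambda'$ if and only if $x\in\Lambda$ and $\nu$ is integral. Put $L(\nu):=\sum\nu_{s,i}L_{s,i}$. Since $\nu_{s,1}=0$ when $d_s=1$, every non-zero integral $\nu$ satisfies $L(\nu)\geq\ell$.

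\begin{claim}\label{ClaimCone}
We have $y\in\cone(\Pp)$ if and only if $x\in K+[0,L(\nu)]e$. For $y\in\Lambda'$ we have $y\in\Sp_\Pp$ if and only if $x\in M+\{0,1,\dots,L(\nu)\}e$.
\end{claim}

\begin{proof}
The cone over $\Pp$ is the union of the sets $\sum\lambda_{s,i}[z_{s,i},z_{s,i}+L_{s,i}e]$ over all real $\lambda\geq0$. Write $\lambda_{s,i}=\mu_s+\nu_{s,i}$ with $\mu_s=\min_i\lambda_{s,i}$. The above set becomes
\begin{equation}\label{EquationSum}
\sum_{s,i}\nu_{s,i}z_{s,i}+\sum_s\mu_s[c_s,c_s+L_se]+[0,L(\nu)]e.
\end{equation}
Fixing $\nu$ and varying $\mu\geq0$ we get the first statement.

Let $y$ be a lattice point of $\Pp$. Then $\deg x+\sum\nu_{s,i}=1$ and $\deg x\geq0$. If $\nu=0$, then $y\in K$, so $y\in M$ by (A2), and $y$ lies in a column of degree one. Otherwise $\nu$ is a unit vector and $\deg x=0$. As the origin is the only point of $K$ of degree zero, $y\in[z_{s,i},z_{s,i}+L_{s,i}e]$ for some $s,i$. So all lattice points of $\Pp$ lie on the segments defining $\Pp$. Consequently, $\Sp_\Pp$ consists of the lattice points of the sets \eqref{EquationSum} with integral $\mu$ and $\nu$. The lattice points of $\mu_s[c_s,c_s+L_se]$ are the sums of $\mu_s$ elements of $J_s$, and the second statement follows.
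\end{proof}

The case $\nu=0$ of the claim gives (1), and shows that the holes lying in $\Lambda$ form the set $D$. Take $y\in\Cp_\Pp$ with $\nu\neq0$. By (A1) the line $x+\R e$ meets $K$ in a segment $[a,b]$ with lower end $a\in M$ and upper end $b\in M$. By the claim, $x\in[a,b+L(\nu)e]$. Let $x'$ be the highest point of $M$ on this line which is not above $x$, and write $x=x'+te$. If $x'=b$, then $t\leq L(\nu)$. Otherwise the points $x'+e,\dots,x'+te$ belong to $D$, so $t\leq\ell\leq L(\nu)$ by (A2). In both cases $y\in\Sp_\Pp$. This proves (2).

By the claim and (A1), a vertical lattice line which meets $\Pp$ does so in a segment with lattice ends. This segment contains a lattice point of $\Pp$, hence one of the defining segments, and so it has positive length. Thus $\Pp$ is a lattice segmental fibration. Its cone contains $K$ and all $z_{s,i}$, so it spans $\Lambda'_\R$, which gives the dimension.

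For (3), let $\varphi$ be a linear form which is non-negative on $\Pp$ and vanishes at an interior point of $K$. Then $\varphi$ vanishes on $\Lambda$. By \eqref{EquationGluing} the non-negative numbers $\varphi(z_{s,i})$ add up to zero, so $\varphi=0$.
\end{proof}

\section{Examples}\label{Section3}

We study three families of fibrations. The polytopes $\Pp_H$ have prescribed holes and normal facets. The polytopes $\Lp_\gamma$ have a prescribed gap vector, a unimodular base and small dimension. The polytopes $\Rp_{w,n}$ have dimension three.

\subsection{Definition of $\Pp_H$}

Katth\"an \cite{Ka} remarks that deleting an interior point from a large normal polytope gives a monoid with a hole, though not the monoid of a polytope. We start from a monoid of this kind, change its grading, and split it.

Fix integers $m\geq2$, $\ell\geq1$, $r\geq0$, and a finite set
$$H\subset\{2,\dots,m\}\times\Z^r\times\{1,\dots,\ell\}.$$
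The last coordinate is vertical. We assume that on each vertical line the points of $H$ are consecutive. Let $b:=\ell(m+2)+1$, and choose an integer $a\geq1$ such that $H$ lies in the interior of the box
$$B:=[1,m+1]\times[-a,a]^r\times[-b,b].$$
We write points of $\Lambda:=\Z\times\Z^{r+2}$ as $(n;k,x,t)$, where $x\in\Z^r$, and we set
$$\deg(n;k,x,t):=k.$$
Note that the degree is the first coordinate of the box, and not $n$.

Partition $\{1\}\times((B\cap\Z^{r+2})\setminus H)$ into maximal columns. The cone that they generate is $K=\cone(\{1\}\times B)$.

\begin{lemma}\label{LemmaBox}
This family of columns is $\ell$-admissible, and $D=\{1\}\times H$.
\end{lemma}

\begin{proof}
Among the lattice points of $K$ with $n\leq1$, exactly those of $\{1\}\times H$ are missing from $M$. Let $T:=\{-b,\dots,0\}\cup\{\ell+1,\dots,b\}$. No point of $H$ has its last coordinate in $T$. The set $T+T$ contains all integers from
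$$[-2b,0]\cup[\ell+1-b,b]\cup[2\ell+2,2b].$$
As $b\geq2\ell+1$, these are all integers from $[-2b,2b]$. Adding $\pm b$ repeatedly, we see that for $n\geq2$ every integer from $[-nb,nb]$ is a sum of $n$ elements of $T$. The other coordinates of a lattice point of $nB$ can be decomposed independently. So for $n\geq2$ such a point is a sum of $n$ lattice points of $B\setminus H$. Hence $D=\{1\}\times H$, and (A2) follows.

The ends of the segments in (A1) are lattice points with $t=\pm nb$, so they are not in $D$. Each column has degree at most $m+1$ and length at least $b-\ell-1=\ell(m+1)$, which gives (A3).
\end{proof}

We denote by $\Pp_H$ any splitting of this family, where we allow columns to be repeated.

\subsection{Holes and Hilbert basis of $\Pp_H$}

Recall that the Hilbert basis of $\Cp_\Pp$ consists of the non-zero elements which are not sums of two non-zero elements.

\begin{proposition}\label{PropositionBox}
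The polytope $\Pp_H$ is very ample and has normal facets. Its set of holes is $\{1\}\times H$. The Hilbert basis of $\Cp_{\Pp_H}$ consists of the holes and the lattice points of $\Pp_H$.
\end{proposition}

\begin{proof}
The set $\{1\}\times H$ is finite and lies in the interior of $K$. So the first two statements follow from Lemma \ref{LemmaBox} and Theorem \ref{TheoremSplitting}. It remains to check that a hole $h$ is indecomposable. If $h=y+y'$ in $\Cp_{\Pp_H}$, then one of the summands, say $y$, is a hole. Then $y'=h-y$ lies in $\cone(\Pp_H)\cap\Lambda_\R=K$ and has coordinate $n=0$. Thus $y'=0$.
\end{proof}

\begin{theorem}\label{TheoremMain}
$ $
\begin{enumerate}
\item Let $X\subset\Z_{\geq2}\times\Z^r$ be any finite set. There exist a very ample polytope with normal facets, and an affine isomorphism $\iota$ from $\Z\times\Z^r$ onto the set of lattice points of an affine subspace, such that $\deg\iota(k,x)=k$ and the set of holes is $\iota(X)$.
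\item Let $m\geq2$, let $\gamma_2,\dots,\gamma_m$ be any non-negative integers, and let $d\geq m^2+2$. There exists a very ample polytope of dimension $d$ with normal facets and with gap vector $(0,\gamma_2,\dots,\gamma_m,0,0,\dots)$.
\end{enumerate}
In both cases the polytope can be chosen to be a lattice segmental fibration, all of whose holes belong to the Hilbert basis.
\end{theorem}

\begin{proof}
For (1) apply Proposition \ref{PropositionBox} with $\ell=1$ and $H=X\times\{1\}$, and put $\iota(k,x):=(1;k,x,1)$.

For (2) take $r=0$, $\ell=\max\{1,\gamma_2,\dots,\gamma_m\}$ and
$$H=\{(k,t)\in\Z^2:2\leq k\leq m,\ 1\leq t\leq\gamma_k\}.$$
There is one column of degree $1$, one of degree $m+1$, and one or two in each degree between them. By Theorem \ref{TheoremSplitting}, without repetitions we have
$$\dim\Pp_H\leq2+2\sum_{k=2}^m(k-1)+m=m^2+2.$$
Each repetition of a column of degree two raises the dimension by one.
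\end{proof}

\subsection{Definition of $\Lp_\gamma$}

If facets are not required to be normal, then a graph polytope suffices as a base. Where \cite{LaMi} uses one even cycle, we use a ladder. Fix $m\geq2$ and non-negative integers $\gamma_2,\dots,\gamma_m$, and let $\ell:=\max\{1,\gamma_2,\dots,\gamma_m\}$.

Consider the directed graph with the $3m-2$ vertices
$$p_0=q_0,\qquad p_1,\dots,p_{m-1},\qquad q_1,\dots,q_{m-1},\qquad t_2,\dots,t_m.$$
Its arcs are $p_{j-1}\to p_j$ and $q_{j-1}\to q_j$ for $1\leq j<m$, together with $p_{j-1}\to t_j$ and $q_{j-1}\to t_j$ for $2\leq j\leq m$. Let $\Lambda_0$ be the lattice of formal integer combinations of vertices whose coefficients add up to zero. We grade it by giving each vertex its index as the degree. An arc $v\to v'$ defines the point $v'-v\in\Lambda_0$ of degree one.

These points have equal Euclidean norms, so they are the vertices of their convex hull $\Qp$, which has dimension $3m-4$. The graph is connected and its incidence matrix is totally unimodular \cite[Chapter 19]{Sc}. Hence $\Qp$ has no other lattice points and is unimodular.

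Put $a_j:=j\ell+\gamma_j+1$. We place the segment $[a_j,a_j+\ell]$ over the arc $p_{j-1}\to t_j$, for $2\leq j\leq m$, and the segment $[0,\ell]$ over every other arc. The convex hull $\Lp_\gamma$ of these segments is a lattice segmental fibration over $\Qp$, of dimension $3m-3$.

\subsection{Gap vector of $\Lp_\gamma$}

\begin{theorem}\label{TheoremLadder}
We have $\gamma(\Lp_\gamma)=(0,\gamma_2,\dots,\gamma_m,0,0,\dots)$.
\end{theorem}

\begin{proof}
We use Lemma \ref{LemmaIntervals} and its notation. There are two directed paths from $p_0$ to $t_j$. Let $Z_j$ be the indicator vector of the one through $p_{j-1}$ minus that of the one through $q_{j-1}$. A cycle of the underlying undirected graph passes through exactly two of the vertices $p_0,t_2,\dots,t_m$. So the signed cycles are $\pm Z_j$, with $j$ arcs of each sign, and $\pm(Z_j-Z_i)$ for $i<j$, with $j-i+2$ arcs of each sign. We have
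\begin{equation}\label{EquationJumps}
l(Z_j)=a_j\leq(j+1)\ell+1,\qquad|l(Z_j-Z_i)|\leq(j-i+1)\ell.
\end{equation}

Let $b\in\Cp_\Qp$ have degree $k$. Each integral $\lambda\in F_b$ has coordinate sum $k$ and gives the interval $[l(\lambda),l(\lambda)+k\ell]$. The difference of two such points is an integral circulation, hence a sum of signed cycles without cancellation. Therefore any two of them are joined by a chain of integral points of $F_b$, in which each step is a signed cycle. Such a cycle has at most $k$ arcs of each sign. By \eqref{EquationJumps}, a step other than $\pm Z_k$ changes $l$ by at most $k\ell+1$, so there is no integer strictly between the two corresponding intervals.

Thus there are no holes over $b$, unless $2\leq k\leq m$ and $\pm Z_k$ occurs as a step. In that case $b=t_k-p_0$. The only integral points of $F_b$ are then the two paths. They give the intervals $[0,k\ell]$ and $[a_k,a_k+k\ell]$, and exactly $\gamma_k$ integers lie between them.
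\end{proof}

\subsection{Definition of $\Rp_{w,n}$}

The three-dimensional polytopes of \cite[Theorem 3.3]{BeDeGuMi} are fibrations over the unit square with fibers of length one, and their gap vectors are unimodal. We stretch the square to a long rectangle and let the lengths of the fibers vary.

A \emph{profile} is a function $w(\xi)=\min_s(\alpha_s+\sigma_s\xi)$ on $[0,\infty)$, given by finitely many positive rational numbers $\alpha_s,\sigma_s$. It is \emph{integral} if these numbers, and the points where the slope changes, are integers. We also use the homogeneous version
$$w(i,x):=\min_s(\alpha_si+\sigma_sx)\qquad\text{for real }i,x\geq0.$$
For an integral profile $w$ and an integer $n\geq\max_s\sigma_s$ consider the lattice polygons
\begin{align*}
T_0&:=\{(x,t):0\leq x\leq n,\ 0\leq t\leq w(x)\},\\
T_1&:=\{(y,t):0\leq y\leq n,\ ny\leq t\leq ny+w(y)\},
\end{align*}
and put
$$\Rp_{w,n}:=\conv\big((\{0\}\times T_0)\cup(\{1\}\times T_1)\big)\subset\R^3.$$
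This is a lattice segmental fibration over $[0,1]\times[0,n]$, so it is very ample by Corollary \ref{CorollaryBases}. Its facets are polygons, so they are normal.

\subsection{Gap vector of $\Rp_{w,n}$}

We write $z_+:=\max\{z,0\}$.

\begin{proposition}\label{PropositionFormula}
For every $k\geq1$,
\begin{equation}\label{EquationGap}
\gamma(\Rp_{w,n})_k=\sum_{i=1}^{k-1}\ \sum_{x\geq1}\ \sum_{y\geq0}\big(n-1-w(i,x)-w(k-i,y)\big)_+.
\end{equation}
If a vertical lattice line meets $k\Rp_{w,n}$, then the ends of the intersection are lattice points which are not holes, and fewer than $n$ consecutive points of the line can be holes.
\end{proposition}

\begin{proof}
Fix the first coordinate $j\in\{0,\dots,k\}$ and let $i=k-j$. The corresponding slice of $k\Rp_{w,n}$ is $iT_0+jT_1$. As polygons are normal, a lattice point of the slice is not a hole exactly when it is a sum of a lattice point of $iT_0$ and a lattice point of $jT_1$.

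Fix also the second coordinate $c\in\{0,\dots,kn\}$. For a real $y$ between the integers $y_0:=\max\{0,c-in\}$ and $y_1:=\min\{c,jn\}$ let
$$I(y):=[\,ny,\ ny+w(i,c-y)+w(j,y)\,].$$
It is the sum of the fiber of $iT_0$ over $c-y$ and the fiber of $jT_1$ over $y$. For integral $y$ both fibers have integer ends. So the fiber of $iT_0+jT_1$ over $c$ is the union of all $I(y)$, and its non-holes are the integers in the intervals $I(y)$ with integral $y$.

Both ends of $I(y)$ are non-decreasing in $y$, because $n\geq\max_s\sigma_s$. Hence the fiber runs from the lower end of $I(y_0)$ to the upper end of $I(y_1)$. Its holes are the integers strictly between $I(y)$ and $I(y+1)$, for integers $y_0\leq y<y_1$. With $x=c-y$, there are $(n-1-w(i,x)-w(j,y))_+$ of them. This proves the last statement.

As $c$ varies, the pairs $(x,y)$ range over $1\leq x\leq in$ and $0\leq y<jn$. There are none if $i=0$ or $j=0$. For $i,j\geq1$ the upper bounds can be dropped, since $w(i,x)\geq x$ and $w(j,y)\geq y$.
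\end{proof}

\begin{theorem}\label{TheoremShape}
Let $d\geq3$, let $a_1,\dots,a_r$ be positive real numbers, and let $\varepsilon>0$. There exist a very ample polytope $\Pp$ of dimension $d$ with normal facets, degrees $k_1<\dots<k_r$, and a constant $\kappa>0$, such that
$$|\kappa\,\gamma(\Pp)_{k_q}-a_q|<\varepsilon\qquad\text{for }q=1,\dots,r.$$
For $d=3$ one can take $\Pp=\Rp_{w,n}$.
\end{theorem}

\begin{proof}
We begin with $d=3$. For a profile $w$ and $\rho>0$ define
$$G_w(\rho):=\frac1{\rho^4}\int_0^1\!\!\int_0^\infty\!\!\int_0^\infty\big(\rho-w(\lambda,x)-w(1-\lambda,y)\big)_+\,dx\,dy\,d\lambda.$$
The integrand is continuous and compactly supported. Suppose that $w$ is integral, and let $k=\lfloor n/\rho\rfloor$. By homogeneity, the right side of \eqref{EquationGap} divided by $k^4$ is a Riemann sum of mesh $1/k$ for this integral, with $(n-1)/k$ in place of $\rho$. The integrand is $1$-Lipschitz in $\rho$, its support stays bounded, and $(n-1)/k\to\rho$. Hence
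\begin{equation}\label{EquationLimit}
\lim_{n\to\infty}n^{-4}\,\gamma(\Rp_{w,n})_{\lfloor n/\rho\rfloor}=G_w(\rho).
\end{equation}
For any profile, the substitution $x=\lambda\xi$, $y=(1-\lambda)\eta$ gives
\begin{equation}\label{EquationG}
G_w(\rho)=\frac1{\rho^4}\int_0^1\!\lambda(1-\lambda)\int_0^\infty\!\!\int_0^\infty\big(\rho-\lambda w(\xi)-(1-\lambda)w(\eta)\big)_+\,d\xi\,d\eta\,d\lambda.
\end{equation}

Take positive rational numbers $c_1,\dots,c_r$ and $W_1,\dots,W_r$. The function $\Phi(s):=\sum_ic_i(s-W_i)_+$ is an increasing, convex, piecewise linear bijection from $[\min_iW_i,\infty)$ to $[0,\infty)$. Its inverse $w$ is increasing, concave and positive, with rational data. So it is a profile.

\begin{claim}\label{ClaimIntegral}
For this profile,
$$G_w(\rho)=\sum_{i,j=1}^r\frac{c_ic_j}{6\rho^4}\int_0^1\big(\rho-\lambda W_i-(1-\lambda)W_j\big)_+^3\,d\lambda.$$
\end{claim}

\begin{proof}
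Substitute $\xi=\Phi(s)$ and $\eta=\Phi(s')$ in \eqref{EquationG}. The derivative $\Phi'(s)$ is the sum of those $c_i$ for which $W_i<s$. It remains to note that for $0<\lambda<1$,
$$\int_{W_j}^\infty\!\int_{W_i}^\infty\big(\rho-\lambda s-(1-\lambda)s'\big)_+\,ds\,ds'=\frac{(\rho-\lambda W_i-(1-\lambda)W_j)_+^3}{6\lambda(1-\lambda)}.$$
\end{proof}

Choose positive rationals $b_i$ with $|b_i^2-a_i|<\varepsilon$. For an integer $N\geq2$ put
$$W_i:=N^{-2i},\qquad c_i:=b_iN^{-i}.$$
We estimate the terms in Claim \ref{ClaimIntegral} at $\rho=2W_q$.
\begin{itemize}
\item The term $i=j=q$ equals $c_q^2/(96W_q)=b_q^2/96$.
\item A term with $i=j<q$ vanishes, as $W_i\geq\rho$.
\item A term with $i=j>q$ is at most $c_i^2/(6\rho)\leq b_i^2/N^2$.
\item In a term with $i<j$ the integrand is at most $\rho^3$, and it vanishes for $\lambda>\rho/W_i$. So the term is at most $c_ic_j/(6W_i)\leq b_ib_j/N$. The case $i>j$ is symmetric.
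\end{itemize}
Thus we can fix $N$ so large that $|96\,G_w(2W_q)-a_q|<\varepsilon$ for all $q$.

Next we make the profile integral. Let $\tilde w(\xi):=Uw(\xi/V)$. We choose first a positive integer $V$ so that the slope changes only at integers, and then a positive integer $U$ so that all coefficients are integers. By \eqref{EquationG},
$$G_{\tilde w}(U\rho)=V^2U^{-3}G_w(\rho).$$
Put $k_q:=\lfloor n/(2UW_q)\rfloor$ and $\kappa:=96\,U^3V^{-2}n^{-4}$. For large $n$ the degrees $k_q$ increase strictly, and by \eqref{EquationLimit} the polytope $\Rp:=\Rp_{\tilde w,n}$ satisfies the required inequalities.

Finally, let $d\geq4$. In $\Lambda=\Z\times\Z^3$ take as columns the sets of lattice points in the vertical fibers of $\{1\}\times\Rp$. Add one column of degree $d-2$, namely the sum of $d-2$ copies of the column over the vertex $(0,n)$ of the base. Its length is $(d-2)\tilde w(n)\geq(d-2)n$. Here $M=\Sp_\Rp$ and $K=\cone(\Rp)$, so the family is $n$-admissible by Proposition \ref{PropositionFormula}. The set $D$ of holes of $\Rp$ is finite and lies in the interior of $K$. By Theorem \ref{TheoremSplitting}, a splitting has dimension $d$, normal facets, and the same gap vector as $\Rp$.
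\end{proof}

\section{Applications}\label{Section4}

We can now go through the four parts of Question \ref{QuestionMain}.

\begin{enumerate}
\item Exactly for those $\Qp$ in which all full-dimensional empty simplices have normalized volume one, by Corollary \ref{CorollaryBases}. This class is larger than the class of unimodular polytopes, as it contains all polygons. Over the remaining bases, Theorem \ref{TheoremCriterion} still gives very ampleness of each fibration with very ample cells.

\item The gap vectors are precisely the finitely supported sequences of non-negative integers with $\gamma_1=0$. Normality of facets imposes no further condition, by Theorem \ref{TheoremMain}.

A sequence $(0,\gamma_2,\dots,\gamma_m)$ is realized in dimension $3m-3$ by Theorem \ref{TheoremLadder}. As a bound in terms of $m$, this is optimal up to a factor of three. Indeed, if a lattice polytope of dimension $d$ has no holes in some degree $k\geq d-1$, then it has none in higher degrees \cite[Lemma 3.5]{BeDeGuMi}. So $\gamma_{m-1}=0<\gamma_m$ forces $d\geq m+1$. With normal facets our bound is $m^2+2$, and we do not know whether it can be made linear.

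\item All of them, by Theorem \ref{TheoremLadder}, but in general not with normal facets. For example, by Proposition \ref{PropositionObstruction} a fibration over a unimodular polytope with gap vector $(0,1,0,1)$ has a non-normal facet. Hence Theorem \ref{TheoremMain} cannot be obtained inside the class of polytopes covered by \cite[Theorem 3]{LaMi}.

\item No. Apply Theorem \ref{TheoremShape} with $d=3$ and $\varepsilon=1/2$ to the sequence $(2,1,2)$. We get $k_1<k_2<k_3$ with $\gamma_{k_1}>\gamma_{k_2}<\gamma_{k_3}$. The sequences $(C,1,C,1,\dots,C)$ with large $C$ give arbitrarily many peaks, separated by valleys which are lower by an arbitrarily large factor. The same holds, with normal facets, in each dimension $d\geq3$. So the conjecture of \cite{BeDeGuMi} fails in every dimension in which non-normal polytopes exist.
\end{enumerate}

We finish by translating the main result into the language of projective toric varieties. Below $\mathcal I_Y$ is the ideal sheaf of $Y$ in the ambient projective space.

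\begin{corollary}
Let $m\geq2$, and let $(\gamma_k)_{k\geq1}$ be non-negative integers which vanish for $k=1$ and for $k>m$. There exists an equivariantly embedded normal projective toric variety $Y$ of dimension $m^2+2$ such that:
\begin{enumerate}
\item $\dim H^1(\mathcal I_Y(k))=\gamma_k$ for all $k\geq1$,
\item every torus orbit closure in $Y$, other than $Y$ itself, is projectively normal,
\item the $s$-th power of $\mathcal O_Y(1)$ defines, by its complete linear system, a projectively normal embedding if and only if $\gamma_{js}=0$ for all $j\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Pp$ be the polytope from Theorem \ref{TheoremMain}(2), and let $Y$ be the variety defined by its lattice points. It is normal since $\Pp$ is very ample. The space $H^1(\mathcal I_Y(k))$ is the cokernel of the restriction of forms of degree $k$ to $H^0(Y,\mathcal O_Y(k))$, so it has a basis indexed by the holes of degree $k$. Orbit closures correspond to faces, and all proper faces of $\Pp$ are normal.

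The last statement concerns normality of $s\Pp$. A hole of degree $js$ with $j\geq2$ belongs to the Hilbert basis, so it is not a sum of $j$ points of degree $s$. If there is no such hole, then for $j\geq2$ each point of $\Cp_\Pp$ of degree $js$ is a sum of $js$ lattice points of $\Pp$, which we arrange in $j$ groups of size $s$.
\end{proof}

\end{document}
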